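\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mL}{\mathcal L}
\newcommand{\mE}{\mathcal E}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Gradient Descent in Deep ReLU Networks and the Critical Depth $n^{1/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study gradient descent in fully connected ReLU networks with $L$ hidden layers of width $n$ and critical Gaussian initialization. At initialization, finite width effects are measured by $L/n$, and the same ratio has been expected to decide whether training follows the neural tangent kernel. We prove that the deciding parameter is $L^3/n$. When $L^3/n\to\gamma<\infty$, we find the limit of any fixed number of gradient steps on inputs at the scale $1/L$ that the network resolves. It is given by explicit forward-backward differential equations in the depth, whose only randomness is one Gaussian. These reduce to kernel gradient descent at $\gamma=0$ and exhibit feature learning at every $\gamma>0$, although $L/n\to0$. For $n^{1/3}\ll L\ll n$, a first step of the usual size $1/L$ has no effect on the output, while a step of size $\lambda\asymp n^{-1/3}$ changes it by $(\pi^2n\lambda^3/3)^{1/5}$, whatever the depth.
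\end{abstract}

\section{Introduction}

Very wide neural networks are easy to describe. They start as Gaussian processes, and gradient descent moves them as it would move a linear model, whose kernel is called the neural tangent kernel (NTK) \cite{JGH}. Such networks learn no features. A central problem is to determine how deep a network of width $n$ can be before this picture fails, and what replaces it.

At initialization much is known. Hanin \cite{Hanin} showed that deviations from Gaussianity in critically tuned networks of depth $L$ are organized by the effective depth $L/n$. Hanin and Nica \cite{HN} proved the same for the fluctuations of the NTK of a ReLU network. These works are motivated by training, and the perturbative calculations of \cite{RYH} point to $L/n$ as the parameter that also controls feature learning. We show that ReLU networks leave the kernel regime much earlier, and we solve for their training at the depth where this happens. Our main results are:

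\begin{itemize}
\item Theorem \ref{T:main} gives a double scaling limit for training as $L^3/n\to\gamma\in[0,\infty)$. The outputs, hidden representations, backpropagated gradients and NTK converge, over any fixed number of steps, to the solution of an explicit system of ordinary differential equations.
\item Theorem \ref{T:deep} computes the first step when $n^{1/3}\ll L\ll n$. The relevant step size is $n^{-1/3}$ rather than $1/L$, and the response to it is a power law with exponent $3/5$.
\item Corollary \ref{C:threshold} deduces a sharp threshold. For $1\ll L\ll n$, one-pass stochastic gradient descent follows the NTK if and only if $L^3/n\to0$.
\end{itemize}

We define the model in \S\ref{S:model}, discuss prior work in \S\ref{S:prior}, and state the results in \S\ref{S:results}.

\section{Background and Motivation}

\subsection{What is a Trained Random ReLU Network?}\label{S:model}

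Let $\sigma(t)=\max\{t,0\}$, with $\sigma'(0):=0$, and put $\epsilon=\sqrt{2/n}$. For $x\in\R^{n_0}$ define
\[
h^0=(1,x/L),\qquad z^{\ell+1}=W^{\ell+1}h^\ell,\qquad h^\ell=\epsilon\,\sigma(z^\ell)\in\R^n\quad(1\le\ell\le L),\qquad f(x;\theta)=z^{L+1}\in\R .
\]
The parameters are $\theta=(W^1,\dots,W^{L+1})$, and their initial value $\theta_0$ has independent standard Gaussian entries. This is the critical ReLU network in the NTK parameterization.

The factor $1/L$ in $h^0$ is a rescaling of the input space of the kind called for in \cite[\S4.2.1]{Hanin}. The first $\ell$ layers contract any fixed angle to about $3\pi/\ell$, so $1/L$ is the scale on which a network of depth $L$ is a non-degenerate function of its input. For a single input the rescaling plays no role.

A training run consists of a fixed number $P$ of \emph{passes}. Pass $p$ has an input $x_p$, an integer time $t_p$, and a $C^1$ loss $\mL_p:\R\to\R$ that includes the label and the learning rate. We assume $0=t_1\le\dots\le t_P$. A test input is a pass with $\mL_p=0$. Writing $f_p=f(x_p;\theta_{t_p})$, gradient descent with step size $1/L$ reads
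\begin{equation}\label{E:gd}
\theta_{t_p}=\theta_0+\frac1L\sum_{q<p}c_{pq}\nabla_\theta f(x_q;\theta_{t_q}),\qquad c_{pq}=-\mL_q'(f_q)\mathbf 1_{\{t_q<t_p\}} .
\end{equation}
This covers online, minibatch and full batch training. The step size is the natural one, since $|\nabla_\theta f|^2\approx L$.

Let $z_p^\ell$, $h_p^\ell$ and $\delta_p^\ell=\partial f/\partial z^\ell$ be the vectors computed in pass $p$. We study
\[
U^\ell_{pq}=L^2\ip{h_p^\ell-h_1^\ell}{h_q^\ell-h_1^\ell},\qquad G^\ell_{pq}=\ip{\delta_p^\ell}{\delta_q^\ell},\qquad
\Theta_{pq}=\frac1L\ip{\nabla_\theta f(x_p;\theta_{t_p})}{\nabla_\theta f(x_q;\theta_{t_q})}.
\]
These record the geometry of the hidden representations, that of the gradients, and the NTK.

\subsection{Questions Addressed in this Article and Prior Work}\label{S:prior}

\emph{When does the NTK describe training?} For ReLU networks, \cite{ALS,ZG} prove convergence of gradient descent in the kernel regime for widths of order $L^{12}$, up to logarithms and factors depending on the data. For linear networks, width nearly linear in $L$ suffices \cite{DH}. In the other direction, the NTK is random when $L\asymp n$ \cite{HN,SK}. Hanin and Nica \cite{HN} also compute its infinitesimal change in one step and ask for its trajectory during training. An infinitesimal step does not change which neurons are active. The effect studied here comes from neurons that switch, so it is invisible to that calculation. We know of no earlier identification of the scale $n\asymp L^3$.

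\emph{What replaces the NTK?} Feature learning limits are known at fixed depth in the mean field parameterization \cite{YH,BP}, and at infinite depth for residual networks \cite{BNLHP,CCM}. As in dynamical mean field theory \cite{BP}, our equations couple two Gram matrices to two response functions. Here the network is non-residual, with an unmodified ReLU and the NTK parameterization, and the equations are explicit.

Two ingredients of our scaling are known. The squared change of the $\ell$-th representation in one step grows like $\ell^3$. This is due to Jelassi et al.\ \cite{Jelassi} for the linearized step in ReLU networks; see \cite{BH} for linear networks. The decay of angles like $3\pi/\ell$, and the resulting decorrelation of gradients at initialization, are studied in \cite{BGW,LN}.

\section{Results}\label{S:results}

\subsection{The Double Scaling Limit of Training}

The limit involves four $P\times P$ matrix functions of the relative depth $s\in[0,1]$. The matrix $U$ is positive semi-definite with vanishing first row, $G$ is symmetric, $R$ is strictly lower triangular, and $b$ is lower triangular with zero row sums. Set
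\[
\vt_{pq}=(U_{pp}+U_{qq}-2U_{pq})^{1/2},\qquad \Lambda_{pq}=\vt_{pq}^3-\vt_{p1}^3-\vt_{1q}^3,\qquad
J_{pq}=\frac1\pi\Big(\frac{R_{pq}G_{pq}}{\vt_{pq}}-\vt_{pq}b_{pq}\Big)\quad(q<p),
\]
and complete $J$ to a lower triangular matrix with zero row sums. With $\circ$ denoting the entrywise product, the equations are
\begin{align}
U'&=2\gamma\,(RGR^T+RbU+Ub^TR^T)+\tfrac1{3\pi}\Lambda, & U_{pq}(0)&=\ip{x_p-x_1}{x_q-x_1},\label{E:U}\\
R'&=c+2\gamma\,RbR-\tfrac1\pi\,\vt\circ R, & R(0)&=0,\label{E:R}\\
-G'&=2\gamma\,(bUb^T+bRG+GR^Tb^T)-\tfrac1\pi\,\vt\circ G, & G_{pq}(1)&=1,\label{E:G}\\
-b'&=2\gamma\,bRb+J, & b(1)&=0.\label{E:b}
\end{align}
Solutions are required to be continuous on $[0,1]$ and $C^1$ on $(0,1]$. Given $z_*\in\R$, the system is closed by
\begin{equation}\label{E:out}
\bar f_p=z_*+\sum_{q<p}R_{pq}(1),\qquad c_{pq}=-\mL_q'(\bar f_q)\mathbf 1_{\{t_q<t_p\}} .
\end{equation}
It is solved one row at a time. Row $p$ of $(U,R)$ involves only earlier rows of $(G,b)$, and row $p$ of $(G,b)$ then solves a linear equation.

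Call $z_*$ \emph{regular} if, for all $q<p$,
\begin{equation}\label{E:reg}
x_p\ne x_q,\qquad\text{or}\qquad \gamma>0\text{ and rows $p$ and $q$ of $c$ differ.}
\end{equation}
This is checked inductively, since row $p$ of $c$ is determined by earlier passes. Every $z_*$ is regular if the inputs are distinct, as in one-pass training. For $\gamma>0$, every $z_*$ is also regular for full batch training on distinct examples with a loss whose derivative does not vanish, such as the logistic loss.

\begin{theorem}[training at the critical depth]\label{T:main}
Let $L,n\to\infty$ with $L^3/n\to\gamma\in[0,\infty)$. For each regular $z_*$, the system \eqref{E:U}--\eqref{E:out} has a unique solution. Suppose almost every $z_*$ is regular, and let $z_*$ be a standard Gaussian. Then, jointly in distribution and uniformly in $s\in(0,1]$,
\[
f_p\to\bar f_p,\qquad U^{\lceil sL\rceil}\to U(s),\qquad G^{\lceil sL\rceil}\to G(s),\qquad \Theta_{pq}\to\int_0^1G_{pq}(s)\,ds .
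\]
\end{theorem}

\subsection{Beyond the Critical Depth}

\begin{theorem}[the first step in very deep networks]\label{T:deep}
Suppose $L^3/n\to\infty$ and $L/n\to0$. Fix inputs $x_1,x_2$, possibly equal. Let $c=c_n$ be a tight sequence of functions of $f(x_1;\theta_0)$, and put $\theta_1=\theta_0+c\,n^{-1/3}\nabla_\theta f(x_1;\theta_0)$. Then, in probability,
\[
f(x_2;\theta_1)-f(x_1;\theta_0)-\Big(\frac{\pi^2}{3}\Big)^{1/5}\operatorname{sgn}(c)\,|c|^{3/5}\longrightarrow0 .
\]
\end{theorem}

For $x_2=x_1$, linearization in $\theta$ predicts a change of about $cLn^{-1/3}$, which diverges for fixed $c\neq0$.

\subsection{The Threshold for the Kernel Regime}

Define
\[
k(d)=\frac{1+\omega+\omega^2+\omega^3}{4},\qquad \omega=\frac{3\pi}{3\pi+d}.
\]
By \emph{kernel gradient descent} we mean \eqref{E:out} with $R_{pq}(1)$ replaced by $c_{pq}\,k(|x_p-x_q|)$.

\begin{corollary}\label{C:threshold}
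Let $L\to\infty$ with $L/n\to0$ and $L^3/n\to\gamma\in[0,\infty]$.
\begin{enumerate}
\item If $\gamma=0$ and the inputs are distinct, then the outputs converge to kernel gradient descent, and $\Theta_{pq}\to k(|x_p-x_q|)$.
\item Let $\gamma>0$ and take one step on one example: $P=2$, $t_2=1$, and $\mL_1'\ne0$ almost everywhere. Then $(f_2-f_1)/c_{21}$ has a limit in distribution that is almost surely strictly smaller than $k(|x_2-x_1|)$. The limit is $0$ if $\gamma=\infty$.
\item Let $0<\gamma<\infty$, and let two test inputs $x,x'$ lie at different positive distances from $x_1$. For every $s>0$, the same step strictly increases the limit of $L|h^{\lceil sL\rceil}(x)-h^{\lceil sL\rceil}(x')|$.
\item Allow repeated inputs and fix $z_*$. Suppose that along kernel gradient descent, whenever $q<p$ and $x_p=x_q$, some input $x$ has $\sum_{r:x_r=x}(c_{pr}-c_{qr})\ne0$. Then $z_*$ is regular for small $\gamma>0$, and the $\bar f_p$ converge to kernel gradient descent as $\gamma\downarrow0$.
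\end{enumerate}
\end{corollary}

The hypothesis of (4) holds for full batch training on distinct examples with the logistic loss. Thus width $CL^3$, with $C$ large, keeps such training close to the kernel dynamics.

Our results have three limitations. The number of passes is fixed, whereas \cite{ALS,ZG} treat all times and general data at much larger width. For repeated inputs we reach $\gamma=0$ only through the iterated limit in (4). For $\gamma=\infty$ we treat only the first step.

\section{Overview of Proofs}

The exponent has a short explanation. By the $\ell^3$ law, a step of size $1/L$ rotates a deep representation by an angle of order $\sqrt{L/n}$. A comparable fraction of the neurons in each layer then switches on or off, and each layer removes this fraction of the correlation between old and new gradients. The total over $L$ layers is $L\sqrt{L/n}=\sqrt\gamma$.

The proof has four parts.
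\begin{itemize}
\item Gaussian conditioning describes each layer exactly by an array of independent Gaussians and four $P\times P$ matrices (\S\ref{S:cond}). The method goes back to \cite{Bolt,BM}, and non-asymptotic decompositions of this kind appear in \cite{LW}.
\item Outside a slab containing a fraction $O(1/L)$ of the neurons, all passes have the same activation pattern and the layer acts linearly. This produces the terms proportional to $\gamma$. The slab produces the terms with $\pi$ (\S\ref{S:layer}).
\item The recursions for the response functions contain noise as large as their drift. It averages out over many layers.
\item Near the input the forward Gram matrix degenerates. There we use Bessel's inequality, which bounds the total effect of a perturbation by the norm that it loses as it propagates (\S\ref{S:bessel}).
\end{itemize}

\section{Background}

To treat both theorems together, let $1/K$ be the step size in \eqref{E:gd}. Thus $K=L$ for Theorem \ref{T:main} and $K=n^{1/3}$ for Theorem \ref{T:deep}. In the proofs of these theorems $\gamma=\lim K^3/n<\infty$. In both cases $L=O(K^3)$ and $L=o(n)$, and we put
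\[
\tau=\epsilon K,\qquad\text{so that}\qquad\tau^2=(2\gamma+o(1))/K .
\]
Row $p$ of $c$ may be any function of the earlier passes. A single subscript on a $P\times P$ matrix denotes a row. The symbols $C$ and $\kappa$ denote positive constants that may change from line to line.

\subsection{Gaussian Conditioning}\label{S:cond}

Pass $p$ uses the weights $W^{\ell+1}+K^{-1}\sum_{q<p}c_{pq}\delta_q^{\ell+1}(h_q^\ell)^T$, where from now on $W^{\ell+1}$ is the initial matrix. Put $g_p^\ell=\partial f/\partial h^\ell$ and $D_p^\ell=\operatorname{diag}\sigma'(z_p^\ell)$. Then $\delta_p^\ell=\epsilon D_p^\ell g_p^\ell$ and $\delta_p^{L+1}=1$. Let $H^\ell$ be the Gram matrix of the $h_p^\ell$. The Gram--Schmidt procedure gives
\[
h_p^\ell=\sum_{k\le p}A_{pk}^\ell\phi_k^\ell,\qquad \delta_p^\ell=\sum_{j\le p}F_{pj}^\ell\chi_j^\ell,\qquad H^\ell=A^\ell(A^\ell)^T,\qquad G^\ell=F^\ell(F^\ell)^T.
\]
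A vector in the span of its predecessors yields $\phi_k=0$ or $\chi_j=0$, and a zero column of $A$ or $F$.

\begin{lemma}\label{L:cond}
On an extension of the probability space there are independent standard Gaussian vectors $\xi_k^\ell,\psi_j^\ell\in\R^n$, and $P\times P$ matrices $M^\ell$ whose entries are standard Gaussians independent of one another, such that
\[
z_p^\ell=Z_p^\ell+\rho_p^\ell,\qquad g_p^\ell=\Gamma_p^\ell+\beta_p^\ell,\qquad Z_p^\ell=\sum_kA_{pk}^{\ell-1}\xi_k^\ell,\qquad\Gamma_p^\ell=\sum_jF_{pj}^{\ell+1}\psi_j^\ell,
\]
where
\begin{align}
\rho_p^{\ell+1}&=\sum_{j<p}\big[\ip{h_p^\ell}{\psi_j^\ell}-(A^\ell M^\ell)_{pj}\big]\chi_j^{\ell+1}+\frac1K\sum_{q<p}c_{pq}H_{pq}^\ell\,\delta_q^{\ell+1},\label{E:rho}\\
\beta_p^\ell&=\sum_{k\le p}\big[\ip{\delta_p^{\ell+1}}{\xi_k^{\ell+1}}-(F^{\ell+1}(M^\ell)^T)_{pk}\big]\phi_k^\ell+\frac1K\sum_{q<p}c_{pq}G_{pq}^{\ell+1}h_q^\ell .\label{E:beta}
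\end{align}
The first sum is absent from $\rho^1_p$ and from $\beta_p^L$. Moreover, $\psi_1^L=(W^{L+1})^T$, and $\ip{h_1^\ell}{\psi_j^\ell}=(A^\ell M^\ell)_{1j}$ for $\ell<L$.
\end{lemma}

\begin{proof}
Compute forward pass $1$, backward pass $1$, forward pass $2$, and so on. For $1\le\ell<L$, write $W=W^{\ell+1}$, $\phi=\phi^\ell$ and $\chi=\chi^{\ell+1}$. The matrix $W$ enters only through $W\phi_1,W^T\chi_1,W\phi_2,\dots$, and each vector to which it is applied is determined by the past. Given the past, the compression of $W$ to the orthogonal complements of the vectors already used is standard Gaussian. Filling the other directions with independent Gaussians gives, inductively and for non-zero $\phi_k,\chi_j$,
\[
W\phi_k=\xi_k+\sum_{j<k}\big(\ip{\psi_j}{\phi_k}-\ip{\chi_j}{\xi_k}\big)\chi_j,\qquad
W^T\chi_j=\psi_j+\sum_{k\le j}\big(\ip{\chi_j}{\xi_k}-\ip{\psi_j}{\phi_k}\big)\phi_k .
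\]
Here $\xi_k=\xi_k^{\ell+1}$ and $\psi_j=\psi_j^\ell$ are standard Gaussian given the past.

Set $M_{kj}^\ell=\ip{\psi_j}{\phi_k}$ for $k\le j$ and $M^\ell_{kj}=\ip{\chi_j}{\xi_k}$ for $k>j$. These are coordinates of new Gaussian vectors in orthonormal systems known beforehand, so they are independent standard Gaussians. Take $\xi_k^1=W^1\phi_k^0$ and $\psi_1^L=(W^{L+1})^T$. Use independent Gaussians for all objects that are undefined or attached to a zero vector. Summing against $A_{pk}$ and $F_{pj}$ and adding the weight updates gives the claim.
\end{proof}

When the relevant Gram matrices are invertible, define the response coefficients by
\[
\rho_p^\ell=\sum_{q<p}R_{pq}^\ell\delta_q^\ell,\qquad\beta_p^\ell=\sum_{q\le p}B_{pq}^\ell h_q^\ell .
\]
Let $T$ be the matrix with $(Tv)_1=v_1$ and $(Tv)_p=v_p K-v_1K$ for $p\ge2$. Put
\[
\hat h_p=\sum_qT_{pq}h_q,\qquad\hat H=THT^T,\qquad\hat A=TA,\qquad\hat B=K^{-1}BT^{-1},\qquad\Pi=\Id-e_1e_1^T .
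\]
Lemma \ref{L:cond} gives the following identities for $j<p$ and $k\le p$:
\begin{align}
K(R^{\ell+1}F^{\ell+1})_{pj}&=\ip{\hat h_p^\ell}{\psi_j^\ell}-(\hat A^\ell M^\ell)_{pj}+((c\circ H^\ell)F^{\ell+1})_{pj},\label{E:Rex}\\
K(\hat B^\ell\hat A^\ell)_{pk}&=\ip{\delta_p^{\ell+1}}{\xi_k^{\ell+1}}-(F^{\ell+1}(M^\ell)^T)_{pk}+K^{-1}((c\circ G^{\ell+1})A^\ell)_{pk}.\label{E:Bex}
\end{align}

\subsection{An Event of High Probability}

Let $\Xi^\ell,\Psi^\ell$ be the $n\times P$ matrices with columns $\xi_k^\ell,\psi_j^\ell$. A neuron carries a standard Gaussian vector $X=(\xi,\psi)\in\R^{2P}$, made of its rows in these matrices. We write $\hE$ for the average over the neurons of a layer. Define
\[
D_*=\mathbf 1_{\{\xi_1>0\}},\qquad N^\ell=\epsilon\,(\Xi^\ell)^TD_*\Psi^\ell,\qquad S=S_\mK=\{|\xi_1|\le\mK|X|/K\}.
\]
Let $\mathcal F_\mK$ consist of the functions $\varphi(X)$ with $|\varphi|\le\mK|X|^2\mathbf 1_{S}$ that equal a quadratic polynomial on each set where some $\mK$ quadratic polynomials have constant signs.

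\begin{lemma}\label{L:good}
There are events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$ on which the following hold, uniformly over layers.
\begin{enumerate}
\item $|2\hE[D_*XX^T]-\Id|\le K^{0.1}n^{-1/2}$, and $|M^\ell|+|N^\ell|\le K^{0.1}$.
\item Over any $\lceil K^{1/2}\rceil$ consecutive layers, $|\sum M^\ell|+|\sum N^\ell|\le K^{0.4}$ and $\sum(|M^\ell|^3+|N^\ell|^3)\le CK^{1/2}$.
\item For each fixed $\mK$ and all large $n$, $\sup_{\varphi\in\mathcal F_\mK}|\hE\varphi-\E\varphi|\le K^{0.1}(nK)^{-1/2}$.
\item $H_{11}^\ell=1+o(1)$.
\end{enumerate}
Also, $f_1$ converges in distribution to a standard Gaussian.
\end{lemma}

\begin{proof}
Each of the sequences $(M^\ell)$ and $(N^\ell)$ is i.i.d.\ and centered, with moments of every order bounded in $n$. Rosenthal's and Markov's inequalities with high moments, and a union bound over $O(K^3)$ layers, give (1) and (2).

The subgraphs of functions in $\mathcal F_\mK$ are Boolean combinations of boundedly many quadratic inequalities, so they form a VC class. For such a class with envelope $\Phi$, Theorems 2.6.7 and 2.14.1 of \cite{VW} give
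\[
\big\|\sup_\varphi|\hE\varphi-\E\varphi|\big\|_{L^j}\le C_jn^{-1/2}\big\|(\hE\Phi^2)^{1/2}\big\|_{L^j}.
\]
Our envelope has all moments $O(1/K)$, and $n\ge K$. By Rosenthal's inequality the right side is therefore $O((nK)^{-1/2})$. Taking $j=40$ gives (3) for fixed $\mK$. We intersect these events over $\mK\le\mK_n$, where $\mK_n\to\infty$ slowly.

Finally, the ratios $H_{11}^\ell/H_{11}^{\ell-1}=\epsilon^2|\sigma(\xi_1^\ell)|^2$ are i.i.d.\ with mean $1$ and variance $5/n$. Doob's inequality gives (4), and $f_1$ is conditionally Gaussian with variance $H_{11}^L$.
\end{proof}

We will use the following consequence of (2), which we call \emph{averaging}. Suppose that, over $O(K)$ consecutive layers, matrices $Q^\ell,\tilde Q^\ell$ converge uniformly to continuous functions of the layer index divided by $K$. Then the partial sums of $K^{-1}Q^\ell M^\ell\tilde Q^\ell$ and of $K^{-1}Q^\ell N^\ell\tilde Q^\ell$ tend to zero. To see this, freeze $Q^\ell$ and $\tilde Q^\ell$ on blocks of $\lceil K^{1/2}\rceil$ layers.

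\subsection{A Lemma on Distance Matrices}

The next lemma is a uniform version of classical positivity properties of the kernels $|u|$ and $|u|^3$; see \cite{Mic}.

\begin{lemma}\label{L:pos}
Let $u_1,\dots,u_P$ lie in a fixed ball of $\R^P$, and let $\vt_{pq}=|u_p-u_q|$. There are a constant $C$ and a number $\kappa(u)\ge0$, bounded away from zero whenever $\min_{p\ne q}\vt_{pq}$ is, such that for $a\in\R^P$
\begin{align}
-\sum a_pa_q\vt_{pq}+C\Big(\sum a_p\Big)^2&\ge\kappa(u)|a|^2,\label{E:pos1}\\
\sum a_pa_q\vt_{pq}^3+C\Big|\sum a_pu_p\Big|^2&\ge\kappa(u)|a|^2\qquad\text{if }\sum a_p=0.\label{E:pos3}
\end{align}
\end{lemma}

\begin{proof}
For a standard Gaussian vector $\xi$, put $V_p=\ip{u_p}{\xi}$, $Y=1+\max|V_p|$, $m=\sum a_pV_p$ and $\varphi(y)=\sum a_p\sigma(y+V_p)$. Direct integration gives
\begin{align*}
\int_{-Y}^Y(\varphi')^2&=Y\Big(\sum a_p\Big)^2+m\sum a_p-\frac12\sum a_pa_q|V_p-V_q|,\\
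\int_{-Y}^Y\varphi^2&=Ym^2+\frac m2\sum a_pV_p^2+\frac1{12}\sum a_pa_q|V_p-V_q|^3\qquad\text{if }\sum a_p=0 .
\end{align*}
Take expectations. The middle terms are odd in $\xi$ and vanish, and $\E[Ym^2]\le C|\sum a_pu_p|^2$. The expected left sides are continuous in $(u,a)$. They are positive when the $u_p$ are distinct and $a\ne0$, because $\varphi'$ jumps by $a_p$ at $-V_p$. Compactness completes the proof.
\end{proof}

\section{The Effect of One Layer}\label{S:layer}

For a single neuron in layer $\ell$, let $z,g\in\R^P$ list its values in the $P$ passes, and let $D=\operatorname{diag}\sigma'(z)$. With $\hat z=Tz$, Lemma \ref{L:cond} becomes
\begin{equation}\label{E:neuron}
\hat z=\hat A\xi+\tau RDg,\qquad g=F\psi+\tau\hat B\,T\sigma(z),\qquad\hat h=\epsilon T\sigma(z),\qquad\delta=\epsilon Dg,
\end{equation}
where $(\hat A,F,R,\hat B)=(\hat A^{\ell-1},F^{\ell+1},R^\ell,\hat B^\ell)$. These equations determine $z_1,g_1,z_2,g_2,\dots$ in turn. Their parameters depend on the Gaussians in the layer, so we need estimates that are uniform in the parameters. Rows belonging to passes not yet performed may be set to zero.

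\begin{lemma}\label{L:layer}
Work on $\Omega_n$. Let $\hat A,F,\hat B$ be lower triangular and $R$ strictly lower triangular, all bounded, with $\hat A_{11}=1+o(1)$. Put $\hat H=\hat A\hat A^T$, $G=FF^T$, $u_p=(\hat A\Pi)_p$ and $\vt_{pq}=|u_p-u_q|$. Let $b$ have zero row sums and satisfy $b\Pi=\hat B\Pi$, and define $\Lambda,J$ as in \S\ref{S:results}. Up to errors $o(1/K)$, uniform in the layer and the parameters, the vectors $\hat h_p,\delta_p\in\R^n$ produced by \eqref{E:neuron} satisfy
\begin{align}
\big(\ip{\hat h_p}{\hat h_q}\big)&=\hat H+\tau^2(RGR^T+R\hat B\hat H+\hat H\hat B^TR^T)+\frac{\Lambda}{3\pi K},\label{E:1}\\
K^{-1}\big(\ip{\hat h_p}{\psi_j}\big)&=\Big(R+\tau^2R\hat BR-\frac{\vt\circ R}{\pi K}\Big)F+\frac{\hat AN}{K},\label{E:2}\\
\big(\ip{\delta_p}{\delta_q}\big)&=G+\tau^2(\hat B\hat H\hat B^T+\hat BRG+GR^T\hat B^T)-\frac{\vt\circ G}{\pi K},\label{E:3}\\
K^{-1}\big(\ip{\delta_p}{\xi_k}\big)&=(\hat B+\tau^2\hat BR\hat B)\hat A+\frac{J\hat A\Pi+FN^T}{K}.\label{E:4}
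\end{align}
For \eqref{E:4} we assume either that the $\vt_{pq}$, $p\ne q$, are bounded away from zero, or that $R=\hat B=0$, in which case $J:=0$.
\end{lemma}

\begin{proof}
The four left sides equal, respectively,
\[
2\hE[T\sigma(z)(T\sigma(z))^T],\qquad\tfrac2\tau\hE[T\sigma(z)\psi^T],\qquad2\hE[Dg(Dg)^T],\qquad\tfrac2\tau\hE[Dg\,\xi^T].
\]

\emph{Step 1: outside the slab.} We have $|T\sigma(z)|\le|\hat z|$, and hence $|\hat z|+|g|\le C|X|$. Also $z_1=\hat A_{11}\xi_1$ and $|z_p-z_1|\le C|X|/K$. So, for $\mK$ large, $D=D_*\Id$ off $S$. There $T\sigma(z)=D_*\hat z^{\rm lin}$ and $Dg=D_*g^{\rm lin}$, where
\[
\hat z^{\rm lin}=(\Id-\tau^2R\hat B)^{-1}(\hat A\xi+\tau RF\psi),\qquad g^{\rm lin}=(\Id-\tau^2\hat BR)^{-1}(F\psi+\tau\hat B\hat A\xi).
\]
Make this substitution for all neurons. By Lemma \ref{L:good}(1), we obtain the right sides of \eqref{E:1}--\eqref{E:4} without the terms in $\Lambda,\vt,J$. The error is $O(K^{-1.9}+K^{0.1}n^{-1/2})=o(1/K)$.

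The differences between the true and the substituted integrands belong to $\mathcal F_\mK$ for $\mK$ large. By Lemma \ref{L:good}(3), their averages may be replaced by expectations. Even after division by $\tau$, this costs only $O(K^{-1.4})$. It remains to compute these expectations with the parameters held fixed.

\emph{Step 2: Gaussian integrals.} Let $a_p$ be the rows of $A=T^{-1}\hat A$. Put $Z=A\xi$, $\Gamma=F\psi$ and $D^0=\operatorname{diag}\sigma'(Z)$. Let $\alpha_{pq}$ be the angle between $a_p$ and $a_q$, and let $a_q^p$ be the component of $a_q$ orthogonal to $a_p$. Then
\[
|a_p|=1+o(1),\qquad K\alpha_{pq}=\vt_{pq}+o(1),\qquad Ka_q^p=u_q-u_p+o(1).
\]
With $\alpha=\alpha_{pq}$, the arc-cosine formulas \cite{CS} and Gaussian integration by parts give
\begin{gather}
2\E[D_p^0D_q^0]=1-\frac\alpha\pi,\qquad2\E[\sigma(Z_p)\sigma(Z_q)]=\ip{a_p}{a_q}+|a_p||a_q|\frac{\sin\alpha-\alpha\cos\alpha}{\pi},\label{E:arc}\\
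2\E[D_p^0\sigma(Z_q)\xi]=a_q-\frac\alpha\pi a_q^p+O(\alpha^3).\label{E:arc2}
\end{gather}
Since $|z_p-Z_p|\le C\epsilon|X|$, we have $D_p=D_p^0$ off $\mN_p=\{|Z_p|\le C\epsilon|X|\}$. Put $\mN=\bigcup\mN_p\subset S$. For the measure $\nu(E)=\E[|X|^2\mathbf 1_E]$,
\[
\nu(S)=O(1/K),\qquad\nu(\mN)=O(\tau/K),\qquad\nu(\mN_p\cap\mN_q)=O(\epsilon^2K)=O(\tau^2/K),
\]
where the last bound holds when $\vt_{pq}$ is bounded below.

\emph{Step 3: the first three formulas.} For \eqref{E:1} and \eqref{E:3}, setting $\tau=0$ changes the difference of integrands by $O(|X|^2)(\tau\mathbf 1_S+\mathbf 1_\mN)$. This has expectation $O(\tau/K)$. At $\tau=0$, \eqref{E:arc} gives the terms $\Lambda/(3\pi K)$ and $-\vt\circ G/(\pi K)$.

For \eqref{E:2}, we have pointwise
\begin{align*}
T\sigma(z)&=T\sigma(Z)+\tau D^0RD^0\Gamma+O(|X|)(\tau^2+\tau\mathbf 1_\mN),\\
D_*\hat z^{\rm lin}&=D_*\hat A\xi+\tau D_*R\Gamma+O(\tau^2|X|).
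\end{align*}
The two remainders agree off $S$, so their difference contributes $O(\tau^2/K)$ before division by $\tau$. The first terms are independent of $\psi$. By \eqref{E:arc}, the second terms contribute $-(\vt\circ R)F/(\pi K)+o(1/K)$.

\emph{Step 4: the last formula.} If $R=\hat B=0$, the expectation vanishes by independence. Otherwise fix $p$, and write $\xi=ta_p/|a_p|+\xi'$ with $\xi'\perp a_p$. Set
\[
\varrho=\sum_{q<p}R_{pq}\mathbf 1_{\{\ip{a_q}{\xi'}>0\}}\Gamma_q,\qquad\tilde D_p=\mathbf 1_{\{Z_p+\epsilon\varrho>0\}} .
\]
After enlarging the constants in the sets $\mN_q$, the event $D_p\ne\tilde D_p$ lies in
\[
\bigcup_{q<p}(\mN_p\cap\mN_q)\ \cup\ \{|Z_p+\epsilon\varrho|\le C\epsilon\tau|X|\}.
\]
The last set is covered by boundedly many slabs of width $O(\epsilon\tau)$ around hyperplanes. Hence $\nu(D_p\ne\tilde D_p)=O(\tau^2/K)$. Now
\[
D_pg_p=D_p^0\Gamma_p+\tau D_p^0(\hat BT\sigma(Z))_p+(\tilde D_p-D_p^0)\Gamma_p+O(|X|)\big(\tau^2+\tau\mathbf 1_\mN+\mathbf 1_{\{D_p\ne\tilde D_p\}}\big).
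\]
Compare this with $D_*g^{\rm lin}=D_*\Gamma+\tau D_*\hat B\hat A\xi+O(\tau^2|X|)$. As in Step 3, the remainders are negligible and the first terms contribute nothing.

Since $\hat BT=B/K=Kb+O(1)$, formula \eqref{E:arc2} gives
\[
2\E[D_p^0(\hat BT\sigma(Z))_p\,\xi]=(\hat B\hat A)_p-\frac1{\pi K}\sum_{q<p}b_{pq}\vt_{pq}(u_q-u_p)+o(1/K).
\]
The variable $t$ is independent of $(\varrho,\Gamma,\xi')$. Integrating over it first,
\[
\E[(\tilde D_p-D_p^0)\Gamma_p\,\xi]=\frac{\epsilon\,\E[\varrho\,\Gamma_p\,\xi']}{\sqrt{2\pi}\,|a_p|}+O(\epsilon^2)=\frac{\epsilon}{2\pi|a_p|}\sum_{q<p}R_{pq}G_{pq}\frac{a_q^p}{|a_q^p|}+O(\epsilon^2).
\]
Multiply this by $2/\tau$. Together the two corrections equal $K^{-1}\sum_{q<p}J_{pq}(u_q-u_p)+o(1/K)$, and the sum is $(J\hat A\Pi)_p$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

In this section $K=L$ and $s=\ell/L$.

\subsection{A Dissipation Inequality}\label{S:bessel}

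Fix the slab $S=S_\mK$, with $\mK$ large in terms of the inputs, and let $I$ be the set of neurons outside $S$ with $\xi_1>0$. By Lemma \ref{L:good},
\begin{equation}\label{E:ortho}
\epsilon^2\sum_{i\in I}X_iX_i^T=\Id+O(1/L),\qquad\epsilon^2\sum_{i\in S}|X_i|^2=O(1/L).
\end{equation}
For $v\in\R^n$ put $\mE_\Xi(v)^2=|\epsilon\,\Xi^T\mathbf 1_Iv|^2+\frac12|\mathbf 1_Sv|^2$, and define $\mE_\Psi$ likewise. Let $\bar D$ be diagonal, with entries in $[0,1]$ that equal $D_*$ off $S$. We claim that
\begin{equation}\label{E:diss}
|\epsilon\Psi^T\bar Dv|^2+\mE_\Xi(v)^2\le(1+C/L)|v|^2,
\end{equation}
and that the same holds with $\Xi$ and $\Psi$ exchanged. Indeed, \eqref{E:ortho} gives
\[
|\epsilon\Psi^T\bar Dv|^2\le\big(|\epsilon\Psi^T\mathbf 1_Iv|+CL^{-1/2}|\mathbf 1_Sv|\big)^2\le(1+C/L)|\epsilon\Psi^T\mathbf 1_Iv|^2+(\tfrac12+C/L)|\mathbf 1_Sv|^2,
\]
as well as Bessel's inequality $|\epsilon\Psi^T\mathbf 1_Iv|^2+|\epsilon\Xi^T\mathbf 1_Iv|^2\le(1+C/L)|\mathbf 1_Iv|^2$.

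We combine \eqref{E:diss} with an elementary fact. If non-negative sequences satisfy $y_{j+1}\le((1+C/L)y_j^2-\mE_j^2)^{1/2}+w_j$ for at most $L$ steps, then
\begin{equation}\label{E:gron}
\max_jy_j^2+\sum_j\mE_j^2\le C'\Big(y_0+\sum_jw_j\Big)^2 .
\end{equation}
To prove this, first bound the maximum by dropping $\mE_j$, then square the recursion and sum.

\subsection{The Induction}

\begin{proposition}\label{P:ind}
Consider a sequence of realizations in $\Omega_n$ along which the first $p$ rows of the coefficient matrix converge to those of a matrix $c$ satisfying \eqref{E:reg}. Then \eqref{E:U}--\eqref{E:b} has a unique solution for the first $p$ passes, and $f_p-f_1\to\sum_qR_{pq}(1)$. For these passes the following also hold.
\begin{enumerate}
\item $(\hat H^\ell,R^\ell,G^\ell)\to(U+e_1e_1^T,R,G)$ uniformly, and $\hat B^\ell\to b\Pi$ uniformly on compact subsets of $(0,1]$.
\item $U+e_1e_1^T$ is invertible on $(0,1]$, $\vt_{qr}(s)\ge\kappa s^{3/2}$ for $q\ne r$, and $G^\ell\succeq\kappa\frac{L+1-\ell}{L}\Id$ for large $n$.
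\item There is $s_*>0$ such that, for large $n$ and $\ell\le s_*L$, the following hold. Off $S$ we have $D_q=D_*$, and each of $h_q,\delta_q$ equals $D_*$ times a linear form in $X$ that is the same for all neurons. Moreover,
\[
|\beta_q^\ell|\le CL,\qquad\sum_{\ell\le s_*L}\mE_\Xi(\rho_q^\ell)^2\le C,\qquad\sum_{\ell\le s_*L}\mE_\Psi(\beta_q^\ell)^2\le CL^2 .
\]
\end{enumerate}
\end{proposition}

This implies Theorem \ref{T:main}. Existence and uniqueness for a regular $z_*$ follow by applying the proposition row by row, with the deterministic coefficients \eqref{E:out}. For convergence, the Skorokhod representation lets us assume that almost surely $f_1\to z_*$ and $\Omega_n$ holds for large $n$. By induction on $p$ and continuity of the $\mL_q'$, the coefficients and outputs then converge to \eqref{E:out}. Finally, $\Theta_{pq}=L^{-1}\sum_{\ell=1}^{L+1}G_{pq}^\ell H_{pq}^{\ell-1}$, and $H^\ell_{pq}\to1$ uniformly.

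We prove the proposition by induction on $p$. The forward claims for $p=1$ follow from Lemma \ref{L:good}(4), because $\rho_1=0$. Below, $s_0\le s_*$ is small, $C$ does not depend on $s_0$, and estimates hold for large $n$.

\subsection{Forward Pass: The First Layers}

Let $p\ge2$ and $\ell\le s_0L$. Argue as long as $|\hat H^\ell-\hat H^0|\le1$ and $|\rho_p^\ell|\le1$. By (3), off $S$ we have $\rho_p=D_*\ip{w}{X}$ for some vector $w$. By \eqref{E:ortho}, $|w|\le2n^{-1/2}=o(1/L)$. Since $|Z_p-Z_1|\le C|X|/L$, it follows that $D_p=D_*$ off $S$. Thus $h_p$ has the form asserted in (3), and
\[
\hat h_p=\epsilon(T\sigma(Z))_p+\tau\bar D\rho_p
\]
with $\bar D$ as in \eqref{E:diss}. Apply Lemma \ref{L:layer} with $R=\hat B=0$ to the first term. By \eqref{E:rho} and the last identity of Lemma \ref{L:cond},
\[
|\rho_p^{\ell+1}|\le|\epsilon\Psi^T\bar D\rho_p^\ell|+C(1+|M^\ell|+|N^\ell|)/L .
\]
Now \eqref{E:diss}, \eqref{E:gron} and Lemma \ref{L:good}(2) give $|\rho_p^\ell|\le Cs_0$ and $\sum_\ell\mE_\Xi(\rho_p^\ell)^2\le C$.

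The entries of $T\sigma(Z)$ are $O(|X|)$ and are linear in $\xi$ on $I$. So \eqref{E:ortho} bounds the cross terms in $\ip{\hat h_p}{\hat h_q}$, and
\[
|\hat H^\ell-\hat H^{\ell-1}|\le C/L+C\tau\sum_{q\le p}\mE_\Xi(\rho_q^\ell).
\]
Sum this using Cauchy--Schwarz and $\tau^2=O(1/L)$. By (2), $|R_p^\ell|\le C|\rho_p^\ell|$. Hence
\begin{equation}\label{E:bottom}
|\hat H^\ell-\hat H^0|+|R_p^\ell|\le C\sqrt{s_0}\qquad(\ell\le s_0L).
\end{equation}
For small $s_0$, the conditions under which we argued therefore persist up to layer $s_0L$.

\subsection{Forward Pass: The Remaining Layers}\label{S:fwd}

Stop when $|R_p^\ell|+\hat H_{pp}^\ell$ first exceeds a large constant. For $s\ge s_0$ and up to the stopping time, Lemma \ref{L:layer} applies. The increments of $\hat H$ are given by \eqref{E:1}. By \eqref{E:Rex} and \eqref{E:2}, in the columns before $p$,
\begin{equation}\label{E:Rrec}
K(R_p^{\ell+1}-R_p^\ell)=\Big[c+2\gamma R\hat BR-\frac{\vt\circ R}{\pi}\Big]_p+\big[(\hat A^{\ell-1}N^\ell-\hat A^\ell M^\ell)_p+o(1)\big](F^{\ell+1})^{-1}.
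\end{equation}
The inverse is that of the leading $(p-1)\times(p-1)$ block. Its norm is at most $C(1-s)^{-1/2}$ by (2). By H\"older's inequality and Lemma \ref{L:good}(2), the last term changes $R_p$ by at most $Cw^{1/3}$ over any $wL$ layers, for fixed $w>0$.

Together with \eqref{E:bottom}, this makes the stopped sequences asymptotically equicontinuous on $[0,1]$. Pass to a subsequence along which they and their stopping times converge. The first $p$ rows of a Cholesky factor depend continuously on the Gram matrix wherever its leading $(p-1)\times(p-1)$ block is invertible. So averaging removes the last term of \eqref{E:Rrec} on compact subsets of $(0,1)$.

The increment of $\hat H_{p1}$ is $\tau^2(R\hat B\hat H)_{p1}+o(1/K)$. By induction $(\hat B\hat H)_{q1}\to0$ for $q<p$. Hence the limit of $\hat H_{p1}$ is constant, and it is zero by \eqref{E:bottom}. The limit of $\hat H$ is thus $U+e_1e_1^T$ with $U\succeq0$. The first rows of $R$ and $U$ vanish, so $\hat BR\to bR$ and $\hat B\hat H\to bU$. Therefore row $p$ of the limit solves \eqref{E:U} and \eqref{E:R}.

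The term $\vt\circ R$ is dissipative and $\Lambda_{pp}\le0$. Any such solution therefore satisfies $|R_p|'\le C(1+|R_p|)$ and then $U_{pp}'\le C(1+U_{pp})$. So the stopping does not occur if its threshold is large enough, and the solution exists on $[0,1]$. Note that $R(s)=sc+O(s^2)$.

\emph{Separation.} For $q<p$, put $y=\vt_{pq}^2$ and $v=R_p-R_q$. By \eqref{E:U},
\begin{equation}\label{E:y}
y'=2\gamma\,vGv^T+4\gamma\,vbU(e_p-e_q)-\frac2{3\pi}y^{3/2}.
\end{equation}
If $x_p\ne x_q$, then $y(0)>0$. Otherwise $\gamma>0$ and $v=s(c_p-c_q)+O(s^2)$ with $c_p\neq c_q$. Since $|U(e_p-e_q)|\le C\sqrt y$, we first get $y=O(s^3)$. Since $G(0)$ is positive definite on the earlier passes, we then get $y'\ge\kappa s^2-Cs^{5/2}$. In both cases $y\ge\kappa s^3$ near $0$.

Let $\lambda(s)$ be the least eigenvalue of $U$ on the coordinates $2,\dots,p$. Let $x$ be a corresponding unit eigenvector, with first coordinate zero, and put $a=x-(\sum x_q)e_1$. Then $x^T\Lambda x=\sum a_qa_r\vt_{qr}^3$. So \eqref{E:pos3} gives $\lambda'\ge-C\lambda+\kappa(s)$ almost everywhere, where $\kappa(s)\ge0$, and $\kappa(s)>0$ for small $s>0$. Hence $\lambda>0$ on $(0,1]$, which proves the first two claims in (2).

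\emph{Uniqueness and output.} The last two paragraphs apply to every solution with $U\succeq0$. Along such solutions $R_{pq}/\vt_{pq}=O(s^{-1/2})$, so the right sides of \eqref{E:U} and \eqref{E:R} have the integrable Lipschitz constant $Cs^{-1/2}$. The solution is therefore unique, and the whole sequence converges. Finally, the first column of $F^{L+1}$ consists of ones. By \eqref{E:2},
\begin{equation}\label{E:fout}
f_p-f_1=K^{-1}\ip{\hat h_p^L}{\psi_1^L}+O(1/K)=\sum_{q<p}R_{pq}^L+o(1).
\end{equation}

\subsection{Backward Pass: Down to Layer $s_0L$}

Now let $p\ge1$. We start from $G_{qr}^{L+1}=1$ and $\hat B^L=O(K^{-2})$, and stop when $|\hat B_p^\ell|+G_{pp}^\ell$ first exceeds a large constant. On $[s_0,1]$ the matrices $\hat A^{-1}$ are bounded, the $\vt_{qr}$ are bounded below, and $\hat A\Pi=\Pi\hat A+o(1)$. The increments of $G$ are given by \eqref{E:3}. By \eqref{E:Bex} and \eqref{E:4}, in the first $p$ columns,
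\[
K(\hat B_p^{\ell-1}-\hat B_p^\ell)=[2\gamma\hat BR\hat B+J\Pi]_p+\big[(F^{\ell+1}(N^\ell)^T-F^\ell(M^{\ell-1})^T)_p+o(1)\big](\hat A^{\ell-1})^{-1}.
\]
Compactness and averaging apply as in \S\ref{S:fwd}. In the first column the drift tends to zero, because $\hat B_{q1}\to0$ for $q<p$. So every limit point has the form $(G,b\Pi)$ and solves \eqref{E:G} and \eqref{E:b}.

For the unknowns $(G_{pq},b_{pq})_{q<p}$ these equations are linear, with coefficients $O(s^{-1/2})$. The entry $G_{pp}$ is then found by integration. Hence there is a unique solution, and it extends continuously to $[0,1]$. The stopping does not occur, and we have convergence on $[s_0,1]$ with bounds independent of $s_0$.

Let $\lambda^\ell$ be the least eigenvalue of $G^\ell$, and write $G=G^{\ell+1}$. By \eqref{E:pos1} and the Schur product theorem, $CG-\vt\circ G\succeq\kappa(u)\operatorname{diag}(G)$. With $Q=\Id+\tau^2\hat BR$, formula \eqref{E:3} gives
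\[
G^\ell\succeq Q\Big(G-\frac{\vt\circ G}{\pi L}\Big)Q^T-o(1/L)\Id .
\]
Therefore $\lambda^\ell\ge(1-C/L)\lambda^{\ell+1}+(\kappa_\ell-o(1))/L$. Here $\kappa_\ell\ge0$, and $\kappa_\ell$ is bounded away from zero for $s$ near $1$. It follows that $\lambda^\ell\ge\kappa(L+1-\ell)/L$ on $[s_0,1]$, with $\kappa$ independent of $s_0$. In particular $G(0)$ is positive definite.

\subsection{Backward Pass: The First Layers}

At layer $\lceil s_0L\rceil$ we have $|\beta_p|=L|(\hat B\hat A)_p|\le CL$. Continue downward as long as $G_{pp}^\ell\le G_{pp}(0)+1$. Since $\beta_p$ lies in the span of $h_1,\dots,h_p$, the vector $\delta_p$ has the form asserted in (3). Write
\[
\Xi^T\delta_p=\epsilon\Xi^TD_p\beta_p+\epsilon\Xi^TD_p^0\Gamma_p+\epsilon\Xi^T(D_p-D_p^0)\Gamma_p .
\]
The second term is $O(1+|N^\ell|)$, by \eqref{E:4} with $R=\hat B=0$. A neuron $i$ contributing to the third term lies in $S$ and satisfies
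\[
|Z_{p,i}|\le|\rho_{p,i}|\le C\epsilon\Big(|X_i|+\sum_{q<p}|\beta_{q,i}|\Big),
\]
because $R^\ell$ is bounded. So either $|Z_{p,i}|\le2C\epsilon|X_i|$ or $|X_i|\le\sum_{q<p}|\beta_{q,i}|$. By Lemma \ref{L:good}(3), neurons of the first kind contribute at most $C\epsilon n(\epsilon+L^{0.1}(nL)^{-1/2})=O(1)$. Neurons of the second kind contribute at most $C\epsilon\sum_{q<p}|\mathbf 1_S\beta_q|^2$. Thus \eqref{E:beta} gives
\[
|\beta_p^{\ell-1}|\le|\epsilon\Xi^TD_p\beta_p^\ell|+C(1+|M^{\ell-1}|+|N^\ell|)+C\epsilon\sum_{q<p}\mE_\Psi(\beta_q^\ell)^2 .
\]
By induction, the last two terms sum to $O(L+\epsilon L^2)=O(L)$. Hence \eqref{E:diss} and \eqref{E:gron} give $|\beta_p^\ell|\le CL$ and $\sum_\ell\mE_\Psi(\beta_p^\ell)^2\le CL^2$.

Expanding $\delta_q=\epsilon D_q(\Gamma_q+\beta_q)$ and using \eqref{E:ortho}, we get
\[
|G^\ell-G^{\ell+1}|\le C/L+C\epsilon^2L^2+C\epsilon\sum_{q\le p}\mE_\Psi(\beta_q^\ell).
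\]
Since $\epsilon^2L^3=O(1)$, the sum over $\ell\le s_0L$ is at most $C\sqrt{s_0}$. For small $s_0$ this closes the argument and proves (3). It also extends the lower bound on $G^\ell$ to all layers. Letting $s_0\to0$ shows that $G^\ell\to G$ uniformly. This completes the proof of Proposition \ref{P:ind} and of Theorem \ref{T:main}.\hfill$\square$

\section{Proof of Theorem \ref{T:deep}}

Here $P=2$, $K=n^{1/3}$ and $\gamma=1$. By tightness and the Skorokhod representation, it suffices to treat realizations in $\Omega_n$ along which $f_1$ and $c_n$ converge. We denote the limit of $c_n$ by $c$. We will shrink $\Omega_n$ twice, keeping its probability $1-o(1)$.

\emph{The first pass.} Homogeneity of $\sigma$ gives $\ip{g_1^\ell}{h_1^\ell}=\ip{\delta_1^\ell}{z_1^\ell}=f_1$. Let $\psi^\perp$ be the component of $\psi_1^\ell$ orthogonal to $\sigma(\xi_1^\ell)$. Then $g_1^\ell=F_{11}^{\ell+1}\psi^\perp+f_1h_1^\ell/H_{11}^\ell$, and so
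\[
G_{11}^\ell=\epsilon^2|D_*\psi^\perp|^2\,G_{11}^{\ell+1}+\epsilon^2f_1^2/H_{11}^\ell .
\]
The multipliers are i.i.d.\ with mean $1+O(1/n)$ and variance $O(1/n)$. By Doob's inequality and $L=o(n)$, we may assume that $G_{11}^\ell=1+o(1)$ uniformly. Also $B_{11}^\ell H_{11}^\ell=f_1-\ip{\Gamma_1^\ell}{h_1^\ell}=O(K^{0.1})$, so $\hat B_{11}^\ell=o(1)$.

\emph{Windows of $K$ layers.} Put
\[
m^\ell=H_{12}^\ell/H_{11}^\ell,\qquad r^\ell=R_{21}^{\ell+1}/m^\ell,\qquad\vt^\ell=KA_{22}^\ell/m^\ell .
\]
Initially $m^0\to1$ and $(r^0,\vt^0)\to(0,0)$. The part of the second pass above layer $\ell$ is positively homogeneous in $h_2^\ell$. Dividing it by $m^\ell$ makes $\hat H_{12}^\ell=0$ and changes none of the Gaussians in Lemma \ref{L:cond}. If $(r^\ell,\vt^\ell)$ is bounded, the compactness argument of \S\ref{S:fwd} therefore applies to the next $\lceil K\rceil$ layers. There $m$ changes by a factor $1+o(1/K)$, and $(r,\vt)$ stays within $o(1)$ of some solution on $[0,1]$ of
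\begin{equation}\label{E:planar}
r'=c-\frac{\vt r}\pi,\qquad(\vt^2)'=2r^2-\frac2{3\pi}\vt^3 .
\end{equation}
This holds uniformly in the starting layer, since the argument applies to any sequence of starting layers.

\emph{Convergence to equilibrium.} By symmetry assume $c\ge0$. The only equilibrium of \eqref{E:planar} is given by $r_*^5=\pi^2c^3/3$ and $\vt_*^3=3\pi r_*^2$. Let
\[
V=\pi(r^2-2r_*^2\log r)+\tfrac23\vt^3-\vt_*\vt^2 .
\]
If $c=0$, omit the logarithm. If $c>0$, then $r$ is bounded away from zero after the first window, and we work in $\{r>0\}$. The sublevel sets of $V$ are compact. Along solutions,
\[
V'=-\frac{2\vt_*(r+r_*)(r-r_*)^2}{r}-\frac2{3\pi}(\vt-\vt_*)(\vt^3-\vt_*^3),
\]
with the first term absent if $c=0$. So $V$ is non-increasing, and it strictly decreases over $[0,1]$ unless the solution starts at equilibrium. For $c=0$ this uses that $\vt\equiv0$ forces $r\equiv0$.

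Solutions starting in a fixed sublevel set form a compact family. For each $\eta>0$, those with $V\ge\min V+\eta$ therefore lose a definite amount of $V$ in one window. After boundedly many windows, $V(r^\ell,\vt^\ell)\le\min V+2\eta+o(1)$, and this persists. Since $L/K\to\infty$, we conclude that $(r^\ell,\vt^\ell)$ stays bounded and that $r^{L-1}\to r_*$. By \eqref{E:fout}, $f_2/m^{L-1}=f_1+r_*+o(1)$.

\emph{The normalization.} It remains to show that $m^{L-1}\to1$. We have
\[
z_2^\ell=m^{\ell-1}\big(z_1^\ell+K^{-1}\vt^{\ell-1}\xi_2^\ell+r^{\ell-1}\delta_1^\ell\big),\qquad H_{12}^\ell=\epsilon\ip{h_1^\ell}{z_2^\ell}+\epsilon\ip{h_1^\ell}{\sigma(-z_2^\ell)} .
\]
Only neurons in the slab contribute to the last inner product, and there $z_1$ and $z_2/m^{\ell-1}$ are $O(|X|/K)$. So the last term is $m^{\ell-1}O(K^{-3})$. Also $\epsilon\ip{h_1^\ell}{\delta_1^\ell}=\epsilon^2f_1$. Hence
\[
\frac{m^\ell}{m^{\ell-1}}=1+\frac{\vt^{\ell-1}}{KA_{11}^\ell}\,\epsilon\ip{\phi_1^\ell}{\xi_2^\ell}+O(1/n).
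\]
Truncate the fraction on the right at absolute value $1$, which changes nothing for our realizations. The vector $\xi_2^\ell$ is independent of the first pass and of the earlier layers of the second. The middle terms are therefore martingale differences of variance at most $2/n$. As $L=o(n)$, we may assume that their partial sums and the sum of their squares tend to zero. Then $m^{L-1}\to1$.\hfill$\square$

\section{Proof of Corollary \ref{C:threshold}}

(1) Let $d=|x_p-x_q|$. At $\gamma=0$, equations \eqref{E:y}, \eqref{E:G} and \eqref{E:R} give
\begin{equation}\label{E:lazy}
\vt_{pq}=\frac{3\pi d}{3\pi+ds},\qquad G_{pq}=\Big(\frac{3\pi+ds}{3\pi+d}\Big)^3,\qquad R_{pq}(s)=\frac{c_{pq}}{G_{pq}(s)}\int_0^sG_{pq}.
\end{equation}
Since $\int_0^1G_{pq}=k(d)$, the claim follows.

(2) For $\gamma<\infty$ we have $b_{11}=0$ and $G_{11}=1$. So $r=R_{21}$ and $\vt=\vt_{21}$ satisfy
\[
r'=c_{21}-\frac{\vt r}{\pi},\qquad(\vt^2)'=2\gamma r^2-\frac2{3\pi}\vt^3 .
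\]
If $\gamma c_{21}\ne0$, then $\vt$ strictly exceeds its value in \eqref{E:lazy} on $(0,1]$. Hence
\[
\frac{r(1)}{c_{21}}=\int_0^1\exp\Big(-\frac1\pi\int_s^1\vt\Big)ds<k(|x_2-x_1|).
\]
For $\gamma=\infty$, apply Theorem \ref{T:deep} with $c=c_{21}n^{1/3}/L\to0$.

(3) Take $x_2=x$, $x_3=x'$ and $t_2=t_3=1$. Then $R_{32}=0$, and \eqref{E:y} reads
\[
(\vt_{23}^2)'=2\gamma(R_{21}-R_{31})^2-\frac2{3\pi}\vt_{23}^3 .
\]
We have $R_{21}-R_{31}=c_{21}(|x'-x_1|-|x-x_1|)s^2/(2\pi)+o(s^2)$, which is non-zero for small $s>0$. So $\vt_{23}$ strictly exceeds the solution with $c=0$ on $(0,1]$.

(4) We show by induction on $p$ that, as $\gamma\downarrow0$, the functions $(\vt,R,G)$ converge uniformly to \eqref{E:lazy}, and that
\[
|b_{qr}|\le C\gamma^{-1/2},\qquad|b_{qr}|\vt_{qr}\le C .
\]
Assume this for the earlier passes. Then row $p$ of $c$ converges, so \eqref{E:reg} holds for small $\gamma$. Since $\gamma b\to0$ in the earlier rows, $\vt_{pq}$ and $R_p(s)/s$ converge uniformly.

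Suppose $x_p=x_q$. The bound on $b_{qr}\vt_{qr}$ and the zero row sums show that the middle term of \eqref{E:y} is $O(\gamma s\sqrt y)$. Hence $y\le C\gamma s^3$, and $y'=2\gamma\,vGv^T+O(\gamma^{3/2}s^{5/2})$. The limit of $v_r/s$ is $c_{pr}-c_{qr}$ times a positive function that depends on $r$ only through $x_r$. The limit of $G$ depends only on the inputs. By Proposition \ref{P:ind}(2), it is positive definite on distinct inputs for $s<1$. Our hypothesis thus gives $vGv^T\ge\kappa s^2$ on $[0,1/2]$, and so $y\ge\kappa\gamma s^3$ on $[0,1]$.

Consequently the linear system for $(G_{pq},\gamma^{1/2}b_{pq})_{q<p}$ has coefficients $O(s^{-1/2})$ uniformly in $\gamma$, and its solution is bounded. When $x_p\ne x_q$, the right side of the equation for $b_{pq}$ is $O(1+|b_{pq}|)$, so $b_{pq}=O(1)$. This proves both bounds on $b$. The terms proportional to $\gamma$ in \eqref{E:G} then tend to zero, so $G$ converges, which completes the induction.\hfill$\square$

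\end{document}
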